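\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cd}{\mathcal D}
\newcommand{\ct}{\mathcal T}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cw}{\mathcal W}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tria}{tria}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{remark*}{Remark}

\title{Cartan determinants of dg algebras of degree at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional dg algebra over an algebraically
closed field, with $A^i=0$ for $i\geq 2$. We construct a recollement
whose right term is $\cd(A)$ and whose other two terms are derived
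categories of non-positive dg algebras, the middle one having a full
exceptional collection. If $A$ is smooth, we deduce that the
determinant of its Euler form is the Cartan determinant of an ordinary
algebra of finite global dimension. For these dg algebras, a question
of Liu--Shen--Zhang is therefore equivalent to the classical Cartan
determinant conjecture. We also show that $\per A$ then has a bounded
$t$-structure and is not a phantom.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of any characteristic. Let
$\ct$ be a $k$-linear triangulated category such that the spaces
$\bigoplus_i\Hom(X,\Sigma^iY)$ are finite-dimensional and $K_0(\ct)$
is free of finite rank. The \emph{Euler determinant} $\delta(\ct)$ is
the determinant, in any basis of $K_0(\ct)$, of the form
\[\chi(X,Y)=\sum_i(-1)^i\dim\Hom(X,\Sigma^iY).\]
It is multiplicative along semiorthogonal decompositions. In
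particular, it equals $1$ if $\ct$ has a full exceptional collection.

For a finite-dimensional algebra $B$, the number $\delta(\per B)$ is
the determinant of the Cartan matrix $C_B$. Eilenberg~\cite{Eilenberg}
showed that it is $\pm1$ when $B$ has finite global dimension, and the
\emph{Cartan determinant conjecture} predicts that it is then always
$1$. This is known, for example, in global dimension
two~\cite{Zacharia}, for positively graded algebras with semisimple
degree zero part~\cite{Wilson}, and for representation-finite
algebras~\cite{Enomoto}~\cite{ChenGuo}. Orlov~\cite{Orlov} proved that
the perfect derived category of a smooth finite-dimensional dg algebra
$A$ is admissible in a category with a full exceptional collection, so
that again $\delta(\per A)=\pm1$.
Liu--Shen--Zhang~\cite[Question 1.3]{LSZ} ask whether the conjecture
extends to these dg algebras. Their question concerns a much larger
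class of categories. It includes Krah's phantom~\cite{Krah}, whereas a
non-positive proper dg algebra never gives a phantom~\cite{RS}.

Here we treat the dg algebras which have \emph{degree at most one},
that is, $A^i=0$ for $i\geq2$. We make no assumption on the negative
degrees or on the differential, and the radical need not be a dg
ideal. Such an algebra need not be derived equivalent to a
non-positive one. We show that it nevertheless has a non-positive
complement in a category with a full exceptional collection
(Theorem~\ref{t:main}). When $A$ is smooth, we turn this complement
into an ordinary algebra with the same determinant
(Theorem~\ref{t:cartan}). In this range the question of
Liu--Shen--Zhang is thus equivalent to the classical conjecture
(Corollary~\ref{c:equivalence}). This falls short of a full answer to
their question: we do not decide the classical conjecture, and we do
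not treat dg algebras of higher degree.

\section{The main result}

Modules are right modules. A dg algebra is \emph{finite-dimensional}
if its total dimension is finite, \emph{proper} if its total
cohomology is finite-dimensional, \emph{smooth} if it is perfect as a
bimodule, and \emph{non-positive} if it vanishes in positive degrees.
For an object $X$ of a derived category, $\tria X$ is the thick
subcategory generated by $X$, $\add X$ consists of the summands of
finite sums of copies of $X$, and $X^\perp$ consists of the objects
$Y$ with $\RHom(X,Y)=0$. In a semiorthogonal decomposition
$\langle\ct_1,\ct_2\rangle$ we have $\Hom(\ct_2,\ct_1)=0$. All
equivalences below are induced by dg bimodules. We use the following
standard facts.

\begin{itemize}
\item[(F1)] (\cite{Keller}, \cite{Jorgensen}) Let $\Gamma$ be a dg
algebra, $X\in\per\Gamma$ and $A=\REnd(X)$. Then
$\tria X\simeq\per A$. There is a recollement of $\cd(\Gamma)$ with
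right term $\cd(A)$ and left term $X^\perp$, and the left adjoint $L$
of the inclusion of $X^\perp$ is given by the triangles
\[\RHom(X,Y)\otimes^{\mathbf L}_AX\longrightarrow Y\longrightarrow
LY\longrightarrow.\]
The object $L\Gamma$ is a compact generator of $X^\perp$, so that
$X^\perp\simeq\cd(\REnd(L\Gamma))$.
\item[(F2)] (\cite[Section 3]{LS}) Smoothness is invariant under
derived equivalence. Over a smooth dg algebra, a dg module with
finite-dimensional total cohomology is perfect. If $\Theta$ is proper
and $\per\Theta=\langle\per\Theta_1,\per\Theta_2\rangle$, then
$\Theta$ is smooth if and only if $\Theta_1$ and $\Theta_2$ are.
\end{itemize}

\begin{theorem}\label{t:main}
Let $A$ be a finite-dimensional dg algebra of degree at most one.
There are a non-positive finite-dimensional dg algebra $\Gamma$ and a
triangle
\[P_1\stackrel{f}{\longrightarrow}P_0\longrightarrow X\longrightarrow
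\Sigma P_1,\qquad P_0,P_1\in\add\Gamma,\]
such that $\per\Gamma$ has a full exceptional collection and
$\REnd(X)$ is quasi-isomorphic to $A$. In the resulting recollement of
$\cd(\Gamma)$ with right term $\cd(A)$, the left term is $\cd(Q)$ for
a non-positive dg algebra $Q$.
\end{theorem}

\begin{proof}
We proceed in three steps:
\begin{itemize}
\item[(a)] we realize $A$ by a two-term complex over a non-positive
finite-dimensional dg algebra $C$;
\item[(b)] we enlarge $C$ to $\Gamma$;
\item[(c)] we show that $L\Gamma$ has no cohomology in positive
degrees.
\end{itemize}
Step (b) is Auslander's construction~\cite{Auslander}, in the form
used by Kuznetsov--Lunts~\cite{KL} and, for dg algebras, by
Orlov~\cite{Orlov}. Step (c) is the usual connectivity argument for
derived universal localizations, see~\cite{Dwyer}~\cite{NR}. We give
the proofs of both in the form that we need.

\smallskip
(a) Consider the right ideal $I=A^1A$ and the left ideal $I'=AA^1$.
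Since $A^2=0$, we have $A^1A^1=0$ and $d(A^1)=0$. Hence $I$ and $I'$
are subcomplexes, and
\[I'I=0,\qquad A^0I\subseteq I,\qquad I'A^0\subseteq I',\qquad
d(A^0)\subseteq A^1\subseteq I\cap I'.\]
It follows that $R=A^0+I$ is a dg subalgebra of $A$ with
$RI\subseteq I$ and $I'R\subseteq I'$. These relations show that
\[\begin{pmatrix}A&A\\ I&R\end{pmatrix}\]
is a dg subalgebra of the matrix algebra $M_2(A)$, in which
\[\begin{pmatrix}0&I'\\ 0&R\cap I'\end{pmatrix}\]
is a two-sided dg ideal. Let $\Lambda$ be the quotient, let $e_1,e_2$
be its diagonal idempotents, and put $X=e_1\Lambda$ and
$P_0=e_2\Lambda$. Then
\begin{align*}
\RHom(X,X)&=A, & \RHom(P_0,X)&=A/I',\\
\RHom(X,P_0)&=I, & \RHom(P_0,P_0)&=R/(R\cap I').
\end{align*}
The class of $1$ in $A/I'$ is a closed morphism $\iota:P_0\to X$ of
degree $0$. Put $P_1=\Sigma^{-1}\cone(\iota)$. Composition with
$\iota$ induces the inclusions $R/(R\cap I')\to A/I'$ and $I\to A$.
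Therefore
\[\RHom(P_0,P_1)\simeq\Sigma^{-1}\bigl(A/(R+I')\bigr),\qquad
\RHom(X,P_1)\simeq\Sigma^{-1}(A/I).\]
The complexes $R/(R\cap I')$ and $A/I$ vanish in degrees $\geq1$, and
$A/(R+I')$ vanishes in degrees $\geq0$. So for $P\in\{P_0,P_1\}$ the
cohomology of $\RHom(P_0,P)$ lies in degrees $\leq0$, and that of
$\RHom(X,P)$ lies in degrees $\leq1$. The triangle
\[\RHom(X,P)\longrightarrow\RHom(P_0,P)\longrightarrow\RHom(P_1,P)
\longrightarrow\Sigma\RHom(X,P)\]
shows that the cohomology of $\RHom(P_1,P)$ also lies in degrees
$\leq0$.

The dg module $P_0\oplus P_1$ is finite-dimensional and
K-projective, and it generates $\per\Lambda$. By the above, its dg
endomorphism algebra is quasi-isomorphic to its truncation
$\tau_{\leq0}$, which is a finite-dimensional dg subalgebra $C$. We
obtain an equivalence $\per\Lambda\simeq\per C$ taking $P_0$ and $P_1$
into $\add C$.

\smallskip
(b) Decompose $1$ into primitive orthogonal idempotents of $C^0$. If
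such an idempotent $\varepsilon$ lies in $d(C^{-1})$, then
$\varepsilon C$ is contractible. Among the remaining ones choose
representatives $\varepsilon_1,\ldots,\varepsilon_r$ of the conjugacy
classes, and replace $C$ by the corner defined by their sum. This
changes neither $\per C$ nor its subcategory $\add C$. Now $C^0$ is
basic, and its ideal $d(C^{-1})$ contains none of the $\varepsilon_a$,
so it lies in $\rad C^0$. Hence
\[J=\rad C^0\oplus C^{<0}\]
is a nilpotent dg ideal with $C/J=k^r$. Choose $\ell\geq 1$ with
$J^\ell=0$. In the rest of this step, exponents on $J$ denote powers
of the ideal, and $J^i=C$ for $i\leq0$.

Let $\Gamma$ be the dg algebra of $\ell\times\ell$ matrices with
entries
\[\Gamma_{ij}=J^{i-j}/J^i\qquad(1\leq i,j\leq\ell).\]
The product is induced by that of $C$, and is well defined because
$J^{i-j}J^j\subseteq J^i$. The dg algebra $\Gamma$ is
finite-dimensional and non-positive. Let $G_i$ be its $i$-th row, so
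that $\RHom(G_j,G_i)=\Gamma_{ij}$. Since $\Gamma_{\ell\ell}=C$, there
is a fully faithful functor $\per C\to\per\Gamma$ taking $C$ to
$G_\ell$. We keep the names $P_0,P_1,X$ for the images of these
objects. They form a triangle as in the statement.

Write $G_i=\bigoplus_aG_{ia}$, where $G_{ia}=\varepsilon_aG_i$, and
put $G_{0a}=0$. For $i\geq2$ the class of $\varepsilon_a$ in
$\Gamma_{i-1,i}$ defines a morphism $G_{ia}\to G_{i-1,a}$; for $i=1$
we take the zero morphism. Complete it to a triangle
\[K_{ia}\longrightarrow G_{ia}\longrightarrow G_{i-1,a}
\longrightarrow\Sigma K_{ia}.\]
The complex $\RHom(K_{ia},G_{jb})$ is the cone of the inclusion
\[\varepsilon_b(J^{j-i+1}/J^j)\varepsilon_a\longrightarrow
\varepsilon_b(J^{j-i}/J^j)\varepsilon_a.\]
It is acyclic for $j<i$, and quasi-isomorphic to
$\varepsilon_b(C/J)\varepsilon_a$ for $j=i$. Consequently
$\RHom(K_{ia},K_{jb})$ vanishes if $j<i$, or if $j=i$ and $a\neq b$,
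and it is $k$ if $(j,b)=(i,a)$. The $K_{ia}$ generate $\per\Gamma$, so
they form a full exceptional collection.

\smallskip
(c) Let $\cd^{\leq0}\subseteq\cd(\Gamma)$ consist of the objects with
no cohomology in positive degrees. It contains $\Gamma$ and $X$. For
$Y\in\cd^{\leq0}$, the exact sequence
\[\Hom(P_1,\Sigma^{i-1}Y)\longrightarrow\Hom(X,\Sigma^iY)
\longrightarrow\Hom(P_0,\Sigma^iY)\]
gives $\Hom(\Sigma^{-i}X,Y)=0$ for $i\geq2$. Put $Y_0=\Gamma$, and let
$Y_{n+1}$ be the cone of the evaluation morphism
\[\bigoplus_{i\leq1}\Hom(\Sigma^{-i}X,Y_n)\otimes_k\Sigma^{-i}X
\longrightarrow Y_n.\]
Then $Y_{n+1}$ is an extension of $Y_n$ and a sum of objects
$\Sigma^jX$ with $j\geq0$. By induction all $Y_n$ lie in
$\cd^{\leq0}$, and so does their homotopy colimit $Y_\infty$. Every
morphism from a shift of $X$ to $Y_n$ becomes zero in $Y_{n+1}$. As
$X$ is compact, $Y_\infty$ belongs to $X^\perp$. The cone of
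$\Gamma\to Y_\infty$ lies in the localizing subcategory generated by
$X$. Hence $Y_\infty\cong L\Gamma$, and
\[H^i\REnd(L\Gamma)\cong\Hom(\Gamma,\Sigma^iL\Gamma)=H^i(Y_\infty)=0
\qquad(i>0).\]
By (F1), we can take $Q=\tau_{\leq0}\REnd(L\Gamma)$.
\end{proof}

A \emph{phantom} is a non-zero smooth and proper category with trivial
Grothendieck group and Hochschild homology. The first corollary
extends the absence of phantoms from non-positive dg
algebras~\cite{RS} to those of degree at most one. It does not need
smoothness.

\begin{corollary}\label{c:phantom}
Let $A$ be a finite-dimensional dg algebra of degree at most one with
$\per A\neq0$. Then $K_0(\per A)$ has an element of infinite order.
\end{corollary}

\begin{proof}
Identify $\per A$ with $\tria X\subseteq\per\Gamma$. The category
$\add\Gamma$ is equivalent to that of finitely generated projective
$H^0\Gamma$-modules. If $S_1,\ldots,S_N$ are the simple
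$H^0\Gamma$-modules, the functions $\chi(?,S_j)$ define a homomorphism
$g:K_0(\per\Gamma)\to\mathbb Z^N$. On $\add\Gamma$ it records the
multiplicities of the indecomposable summands. It suffices to find an
object of $\tria X$ on which $g$ does not vanish.

After splitting off an isomorphism, we may assume that $f$ lies in the
radical of $\add\Gamma$. If $P_0\not\cong P_1$, then $g(X)\neq0$.
Otherwise we may regard $f$ as a nilpotent endomorphism of $P_0$, and
$P_0\neq0$ because $X\neq0$. By the octahedral axiom, $\cone(f^n)$
lies in $\tria X$ for all $n\geq1$. For large $n$ this cone is
$P_0\oplus\Sigma P_0$. Thus $P_0\in\tria X$, and $g(P_0)\neq0$.
\end{proof}

\begin{corollary}\label{c:sod}
In Theorem~\ref{t:main}, assume that $A$ is smooth. Then $Q$ is smooth
and proper, and
\[\per\Gamma=\langle\per Q,\per A\rangle,\qquad
\delta(\per A)=\delta(\per Q).\]
Moreover, $\per A$ has a bounded $t$-structure.
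\end{corollary}

\begin{proof}
For $Y\in\per\Gamma$, the dg $A$-module $\RHom(X,Y)$ has
finite-dimensional total cohomology, so it is perfect by (F2). The
triangle in (F1) therefore lies in $\per\Gamma$ and has its first term
in $\tria X$. This gives a semiorthogonal decomposition with
components
\[X^\perp\cap\per\Gamma=\tria L\Gamma\simeq\per Q
\qquad\text{and}\qquad\tria X\simeq\per A.\]
In particular $Q$ is proper. By (F2), $\Gamma$ is smooth, and hence so
is $Q$. The Grothendieck groups of the two components are summands of
the free group $K_0(\per\Gamma)$. Their Euler determinants are
integers with product $\delta(\per\Gamma)=1$, so they are equal.

Since $\Gamma$ is smooth, proper and non-positive, $\per\Gamma$ has a
bounded $t$-structure whose heart consists of the finite-dimensional
$H^0\Gamma$-modules. For such a module $M$, let
$f_M:\Hom(P_0,M)\to\Hom(P_1,M)$ be induced by $f$. Let $\ct$
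(respectively, $\cw$) consist of the modules for which $f_M$ is
surjective (respectively, bijective). An object of $\per\Gamma$ lies
in $X^\perp$ if and only if all its cohomology modules lie in $\cw$.
The class $\ct$ is closed under quotients and extensions, so it is
part of a torsion pair $(\ct,\cf)$. Let $\ch$ be the heart of the
tilted bounded $t$-structure~\cite{HRS}. Its objects have $H^{-1}$ in
$\cf$, $H^0$ in $\ct$, and no other cohomology.

We claim that $\cw$ is a Serre subcategory of $\ch$. It is clearly
closed under extensions. Let $0\to U\to W\to V\to0$ be exact in $\ch$,
with $W\in\cw$. Then $U\in\ct$, and there is an exact sequence of
modules
\[0\longrightarrow H^{-1}V\longrightarrow U\longrightarrow W
\longrightarrow H^0V\longrightarrow0.\]
The image of $U$ in $W$ is a quotient of $U$ and a submodule of $W$,
so it lies in $\cw$. The snake lemma then gives $H^{-1}V\in\ct$. Since
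also $H^{-1}V\in\cf$, this module is zero. Hence $U$ and $V$ lie in
$\cw$, which proves the claim.

It follows that $X^\perp\cap\per\Gamma$, the triangulated subcategory
generated by $\cw$, consists of the objects whose $\ch$-cohomology
lies in $\cw$. A bounded $t$-structure descends to the quotient by the
objects with cohomology in a Serre subcategory of its
heart~\cite[Proposition 2.20]{AGH}. Here the quotient is $\per A$.
\end{proof}

\section{The complement}

The dg algebra $Q$ may have cohomology in negative degrees. We remove
it one degree at a time, at the cost of one exceptional object for
each degree.

\begin{lemma*}
Let $Q$ be a proper dg algebra with cohomology in degrees
$-m,\ldots,0$, where $m\geq1$. There is a proper dg algebra $Q'$ with
cohomology in degrees $-m+1,\ldots,0$ such that
$\per Q'=\langle\per Q,\per k\rangle$.
\end{lemma*}

\begin{proof}
Write $D=\Hom_k(?,k)$, and regard $DQ$ as a right dg $Q$-module by
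$(\varphi q)(x)=\varphi(qx)$. Let
\[\Theta=\begin{pmatrix}Q&0\\ DQ&k\end{pmatrix},\]
and let $G$ and $E$ be its first and second rows. Then
\[\REnd(G)=Q,\quad\RHom(G,E)=DQ,\quad\RHom(E,G)=0,\quad\REnd(E)=k.\]
So $\Theta$ is proper and $\per\Theta=\langle\per Q,\per k\rangle$.

Let $W=\bigoplus_{i<0}H^iQ$, viewed as a complex with zero
differential. Choose a morphism of complexes $p:Q\to W$ which induces
the projection in cohomology. As
\[\RHom(G,W\otimes E)=W\otimes DQ=\Hom_k(Q,W),\]
we can view $p$ as a morphism $G\to W\otimes E$. Form a triangle
\[Y\longrightarrow G\stackrel{p}{\longrightarrow}W\otimes E
\longrightarrow\Sigma Y.\]
The object $Y\oplus E$ generates $\per\Theta$. We show that
$Q'=\REnd(Y\oplus E)$ has cohomology in the required degrees.

First, $\RHom(E,Y)\simeq\Sigma^{-1}W$ has cohomology in degrees
$-m+1,\ldots,0$. Next, $\RHom(Y,E)$ is the cone of $Dp:DW\to DQ$, so
its cohomology is $D(H^0Q)$, placed in degree $0$. Finally,
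$\RHom(Y,G)\simeq Q$ because $\RHom(E,G)=0$, and we get a triangle
\[\REnd(Y)\longrightarrow Q\stackrel{u}{\longrightarrow}
W\otimes\RHom(Y,E)\longrightarrow\Sigma\REnd(Y).\]
In cohomology, $u$ is the map
\[H^*Q\longrightarrow\Hom_k(H^0Q,W),\qquad
q\longmapsto\bigl(x\mapsto p(qx)\bigr).\]
Its target lies in degrees $-m,\ldots,-1$. Evaluation at $x=1$ shows
that it is injective in negative degrees. Its kernel therefore lies in
degree $0$, and its cokernel contributes to $H^*\REnd(Y)$ only in
degrees $-m+1,\ldots,0$.
\end{proof}

\begin{theorem}\label{t:cartan}
Let $A$ be a smooth finite-dimensional dg algebra of degree at most
one. There is a finite-dimensional algebra $B$ of finite global
dimension with
\[\det C_B=\delta(\per A).\]
More precisely, $\per B$ has a semiorthogonal decomposition into the
complement $\per Q$ of Corollary~\ref{c:sod} and finitely many copies
of $\per k$.
\end{theorem}

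\begin{proof}
By Theorem~\ref{t:main} and Corollary~\ref{c:sod}, the dg algebra $Q$
is smooth and proper, with cohomology in degrees $-m,\ldots,0$ for
some $m\geq0$. Apply the lemma $m$ times. The resulting dg algebra has
cohomology only in degree $0$, so it is quasi-isomorphic to a
finite-dimensional algebra $B$, and
\[\per B=\langle\per Q,\per k,\ldots,\per k\rangle.\]
By (F2), $B$ is smooth and its simple modules are perfect. Thus $B$
has finite global dimension, and
\[\det C_B=\delta(\per B)=\delta(\per Q)=\delta(\per A).\qedhere\]
\end{proof}

\begin{corollary}\label{c:equivalence}
The following statements are equivalent over $k$.
\begin{itemize}
\item[(i)] Every finite-dimensional algebra of finite global dimension
has Cartan determinant $1$.
\item[(ii)] Every smooth finite-dimensional dg algebra $A$ of degree
at most one satisfies $\delta(\per A)=1$.
\item[(iii)] If $B$ is a finite-dimensional algebra of finite global
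dimension and $X$ is a two-term complex of finitely generated
projective $B$-modules such that $\tria X$ is admissible in $\per B$,
then $\delta(\tria X)=1$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{t:cartan} shows that (i) implies (ii). In (iii), the dg
endomorphism algebra of $X$ is finite-dimensional and concentrated in
degrees $-1,0,1$, and it is smooth by (F2). So (ii) implies (iii).
Taking $X=B$ in (iii) gives (i).
\end{proof}

\begin{remark*}
\begin{itemize}
\item[a)] The lemma cannot in general be applied to $\per A$ itself,
even after a change of generator. Take the quiver with arrows
$\alpha,\gamma:1\to2$ of degree $0$ and $\beta:2\to1$ of degree $1$,
and impose the relations $\alpha\beta=0=\beta\gamma$. This graded
gentle algebra is smooth and concentrated in degrees $0$ and $1$.
Chang--Jin--Schroll~\cite{CJS} showed that its perfect derived
category has no silting object.
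\item[b)] The hypothesis on the degree cannot simply be dropped from
Theorem~\ref{t:main}. Krah's phantom~\cite{Krah} is admissible in a
category with a full exceptional collection, so it is the perfect
derived category of a smooth finite-dimensional dg algebra. For this
dg algebra the conclusion of Corollary~\ref{c:phantom} fails. We do
not know whether Theorem~\ref{t:cartan}, as a statement about
determinants, holds in higher degrees.
\end{itemize}
\end{remark*}

\end{document}
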